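\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Diff}{Diff}

\title[Division Algebras of Centralisers]{Division Algebras of Centralisers in Positive Characteristic}
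\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\q$ be a general linear, orthogonal or symplectic Lie algebra over an algebraically closed field of odd characteristic $p$, and let $x \in \q$. We prove that the division ring of fractions of $U(\q_x)$ is generated over its centre by elements satisfying the relations of a Weyl algebra. It is therefore a tensor product of cyclic algebras of degree $p$, and the conjecture of Bois and Vernik on maximal subfields holds for $\q_x$. The corresponding statement in characteristic zero is the Gelfand--Kirillov conjecture, which fails outside type $A$ already for $x=0$.

We obtain the same conclusion for all simple Lie algebras of types $A$, $B$, $C$ and $D$, for the restricted simple Hamiltonian algebras, and for truncated current algebras over any of these.
\end{abstract}

\maketitle

\section{Introduction}

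In \cite{Zas} Zassenhaus attached a central division algebra to every finite dimensional Lie algebra $\lf$ of positive characteristic, namely the ring of fractions $D(\lf)$ of the enveloping algebra. Its centre is the function field of the Zassenhaus variety, and its degree is the largest dimension $M(\lf)$ of a simple module. For centralisers in types $A$ and $C$ both were determined by Topley \cite{Top}. He found generators for the centre and deduced the first Kac--Weisfeiler conjecture, which predicts $M(\lf)$ for restricted $\lf$ in terms of the index. That conjecture has since been proved in large characteristic \cite{MST}, \cite{Shi}.

The centre and the degree leave the structure of a division algebra wide open, and in this article we describe the algebra itself. The first general result in this direction is due to Schue \cite{Sch}. If $\lf$ is solvable and restricted and $p>2$, then $D(\lf)$ has one maximal subfield which is Galois over the centre and another which is purely inseparable of exponent one. Bois and Vernik \cite{BV} removed the word ``restricted'' and conjectured that two such subfields exist for every non-abelian Lie algebra of characteristic $p>2$. For $\gl_n$ this follows from the modular Gelfand--Kirillov theorem of Bois \cite{Boi}. As far as we know it has remained open for the orthogonal and symplectic series. We shall prove it for these, and for all of their centralisers.

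We fix some notation. The field $\K$ is algebraically closed of characteristic $p>2$, and all Lie algebras over $\K$ are finite dimensional. We write $Z(\lf)$ for the centre of $U(\lf)$ and $F(\lf)$ for its field of fractions, so that $D(\lf) = U(\lf)\otimes_{Z(\lf)} F(\lf)$. The stabiliser of $\chi\in\lf^\ast$ is $\lf_\chi$, the index $\ind\lf$ is the least dimension of such a stabiliser, and
$$d(\lf) := \tfrac12(\dim \lf - \ind \lf).$$
Elements $u_1,v_1,\dots,u_d,v_d$ of an algebra are called \emph{Weyl pairs} if
$$[u_i,v_j]=\delta_{ij}, \qquad [u_i,u_j]=[v_i,v_j]=0.$$
These are the defining relations of the Weyl algebra $A_d$ over $\K$. We say that $\lf$ is \emph{of Weyl type} if $D(\lf)$ is generated as an $F(\lf)$-algebra by $d(\lf)$ Weyl pairs. Finally, $V$ is an $n$-dimensional vector space over $\K$, the group $Q$ is one of $GL(V)$, $SO(V)$, $Sp(V)$, and $\q$ is its Lie algebra.

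\begin{thm}\label{main1}
For every $x\in\q$ the centraliser $\q_x$ is of Weyl type. Consequently, with $d=\frac12(\dim\q_x-\rank\q)$,
\begin{enumerate}
\item $D(\q_x)$ is a tensor product of $d$ cyclic algebras of degree $p$;
\smallskip
\item $D(\q_x)$ has a maximal subfield which is Galois over $F(\q_x)$ with group $(\Z/p\Z)^d$, and a maximal subfield $E$ with $E^p\subseteq F(\q_x)$;
\smallskip
\item there are a non-zero $c\in Z(\q_x)$ and a homomorphism $Z(A_d)\to Z(\q_x)[c^{-1}]$ such that
$$U(\q_x)[c^{-1}]\cong A_d\otimes_{Z(A_d)} Z(\q_x)[c^{-1}].$$
\end{enumerate}
\end{thm}

Part 2 is the conjecture of Bois and Vernik for $\q_x$. Part 3 says that over a dense open subset of the Zassenhaus variety the enveloping algebra is pulled back from a Weyl algebra. Comparing degrees gives $M(\q_x)=p^d$, which in types $A$ and $C$ is \cite[Theorem~4]{Top}. We make no use of the symmetric invariants of $\q_x$, and this is why the orthogonal case causes no extra difficulty.

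In characteristic zero, the assertion that $D(\lf)$ is generated as a division ring by its centre and a system of Weyl pairs is the Gelfand--Kirillov conjecture. Premet \cite{Pre} disproved it for the simple Lie algebras outside types $A$, $C$ and $G_2$, and Gavrish \cite{Gav} has recently shown that among reductive Lie algebras it holds only in type $A$. So Theorem~\ref{main1} has no counterpart in characteristic zero, even for $x=0$. We do not claim that $F(\q_x)$ is purely transcendental over the field generated by the $u_i^p$ and $v_i^p$, as the modular conjecture of \cite{Boi} would require.

The case $x=0$ is treated first. The Brauer class of $D(\q)$ turns out to be represented by an explicit differential $1$-form, built from a generic element of $\q$ and a cyclic vector (Proposition~\ref{class}). To see this we use the Azumaya algebra of differential operators on $Q$, following \cite{BMR} and \cite{BB}. We then write the form, modulo exact forms, as a sum of only $d(\q)$ terms $a\,\dd b$ (Proposition~\ref{count}). This is done by passing to successive corners of a matrix, as in Gelfand--Zeitlin theory \cite{KoW}.

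The passage to centralisers rests on a principle which applies to all Lie algebras. Let $\eps$ be an indeterminate. A \emph{contraction} of $\lf$ is a Lie algebra $\cL/\eps\cL$, where $\cL$ is a free $\K[\eps]$-submodule of $\lf\otimes\K(\eps)$ of rank $\dim\lf$ which is closed under the bracket.

\begin{thm}\label{main2}
Let $\lf$ be a Lie algebra of Weyl type. Then the following are of Weyl type:
\begin{enumerate}
\item every stabiliser $\lf_\chi$ with $\ind\lf_\chi=\ind\lf$;
\smallskip
\item every contraction $\lf_0$ of $\lf$ with $\ind\lf_0=\ind\lf$.
\end{enumerate}
\end{thm}

For part 1 we degenerate $U(\lf)$ to the tensor product of $U(\lf_\chi)$ with a Weyl algebra, and then show that the Weyl algebra may be cancelled. The hypothesis on the index holds for all $\q_x$ by Yakimova's proof of the Elashvili conjecture in classical types \cite{Yak}. Part 2 supplies further families.

\begin{thm}\label{main3}
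The following Lie algebras are of Weyl type:
\begin{enumerate}
\item the simple Lie algebras of types $A$, $B$, $C$ and $D$;
\smallskip
\item the restricted simple Hamiltonian algebras $H(2m;\underline{1})^{(2)}$;
\smallskip
\item the truncated current algebras $\lf\otimes\K[t]/(t^m)$ with $\lf$ of Weyl type.
\end{enumerate}
\end{thm}

The conjecture of Bois and Vernik follows in each case. We do not settle it in general. In particular, our method does not reach the exceptional types or the other simple Lie algebras of Cartan type.

\section{Symbols and Valuations}\label{symbols}

In this section and the next two, $L$ denotes a field containing $\K$. For $a,b\in L$ the \emph{symbol} $\langle a,b\rangle$ is the $L$-algebra with generators $u,v$ and relations
$$[u,v]=1,\qquad u^p=a,\qquad v^p=b.$$
It is central simple of degree $p$. The element $h=vu$ satisfies $h^p-h=ab$ and $[h,v]=v$. So for $b\neq0$ the symbol is a cyclic algebra, which we denote by $[ab,b)$. We use the same notation for classes in the Brauer group $\Br(L)$, written additively. The class $[c,b)$ is additive in $c$ and multiplicative in $b$. It vanishes if $b$ is a $p^{\rm th}$ power or if $c=f^p-f$ for some $f\in L$.

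We shall need three classical facts. The first two are in \cite[\S9.1, \S9.2]{GS}, and the second goes back to Albert \cite[Chapter~VII]{Alb}. The third is Witt's theorem, for which no hypothesis on the residue field is needed; see \cite[\S5]{JW}.
\begin{enumerate}
\item[(B1)] There is a group homomorphism $\beta:\Omega^1_L\to\Br(L)$, compatible with field extensions, such that $\beta(a\,\dd b)=\langle a,b\rangle$. It vanishes on exact forms.
\smallskip
\item[(B2)] A class in $\Br(L)$ is a sum of $k$ symbols if and only if it is split by an extension $E$ with $E^p\subseteq L$ and $[E:L]\le p^k$.
\smallskip
\item[(B3)] Let $L$ be complete under a discrete valuation, with valuation ring $\cO$, uniformiser $\pi$ and residue field $\bar L$. Let $\cA$ be an Azumaya $\cO$-algebra and let $c\in\cO$. If $[\cA\otimes L]+[c,\pi)=0$, then $\cA\otimes\bar L$ is split and $T^p-T-\bar c$ has a root in $\bar L$.
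\end{enumerate}

\begin{lem}\label{equiv}
For a central division $L$-algebra $\cD$ the following are equivalent:
\begin{enumerate}
\item $\cD$ is generated over $L$ by $k$ Weyl pairs;
\item $\cD$ is a tensor product of $k$ symbols;
\item $\deg\cD=p^k$ and $[\cD]$ is a sum of $k$ symbols;
\item $\deg\cD=p^k$ and $\cD$ has a maximal subfield $E$ with $E^p\subseteq L$.
\end{enumerate}
If they hold, then $\cD$ has a maximal subfield which is Galois over $L$ with group $(\Z/p\Z)^k$.
\end{lem}

\begin{proof}
Assume 1. The elements $u_i^p$ and $v_i^p$ commute with the generators, so they lie in $L$. Thus $\cD$ is a quotient of the simple algebra $\bigotimes_i\langle u_i^p,v_i^p\rangle$, which gives 2. The converse is clear. From 2 we get 4 by taking $E=L(v_1,\dots,v_k)$, and 4 implies 3 by (B2). Brauer equivalent algebras of equal degree are isomorphic, so 3 implies 2. The Galois subfield is $L(v_1u_1,\dots,v_ku_k)$, on which the group acts through conjugation by the $v_i$.
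\end{proof}

We call $\cD$ \emph{decomposable} if these conditions hold for some $k$. Thus $\lf$ is of Weyl type if and only if $M(\lf)=p^{d(\lf)}$ and $D(\lf)$ is decomposable. The next two lemmas are valuation arguments of a familiar kind.

\begin{lem}\label{special}
Let $\cD$ be a central division $L$-algebra with a discrete valuation $\nu$, and let $\Delta$ be the residue division ring. Then $\deg\Delta\le\deg\cD$. If equality holds and $\cD$ is decomposable, then $\Delta$ is decomposable.
\end{lem}

\begin{proof}
Let $\cO_\cD$ and $\cO_L$ be the valuation rings. The residue field $\bar L$ is central in $\Delta$. If elements $y_i\in\cO_\cD$ have residues which are linearly independent over $\bar L$, then
\begin{equation}\label{minval}
\nu\Big(\sum c_iy_i\Big)=\min_i\nu(c_i)\qquad\text{for all } c_i\in L.
\end{equation}
Hence $[\Delta:\bar L]\le[\cD:L]$, which gives the inequality.

If the degrees agree, then $\bar L$ is the centre of $\Delta$ and $[\Delta:\bar L]=[\cD:L]$. By (\ref{minval}) the lifts of a basis of $\Delta$ then form a basis of $\cO_\cD$ over $\cO_L$, and $\Delta=\cO_\cD\otimes_{\cO_L}\bar L$. Let $E$ be a maximal subfield of $\cD$ with $E^p\subseteq L$. The $\cO_L$-module $\cO_\cD/(E\cap\cO_\cD)$ is torsion free, so $E\cap\cO_\cD$ is a direct summand of rank $\deg\cD$. Its image in $\Delta$ is a subfield of degree $\deg\Delta$ over $\bar L$ whose $p^{\rm th}$ powers lie in $\bar L$.
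\end{proof}

\begin{lem}\label{cancel}
Let $\alpha\in\Br(L)$ and let $a,b$ be indeterminates. If $\alpha+\langle a,b\rangle$ is a sum of $k$ symbols over $L(a,b)$, then $k\geq1$ and $\alpha$ is a sum of $k-1$ symbols over $L$.
\end{lem}

\begin{proof}
Put $c=ab$, so that $L(a,b)=L(c,b)$ and $\langle a,b\rangle=[c,b)$. Let $L_1=L(c)(\!(b)\!)$. By (B2) the class $\alpha+[c,b)$ is split by an extension $E$ of $L_1$ with $E^p\subseteq L_1$ and $[E:L_1]\le p^k$. The field $E$ is complete under a discrete valuation. Its ramification index is $1$ or $p$, and its residue field satisfies $\bar E^p\subseteq L(c)$.

The separable polynomial $T^p-T-c$ has no root in $L(c)$, so it has none in $\bar E$. By (B3), $b$ cannot be a uniformiser of $E$. Hence the ramification index is $p$, so that $k\geq 1$ and $[\bar E:L(c)]\le p^{k-1}$. If $\pi$ is a uniformiser of $E$, then $\pi^p=bw$ for a unit $w$ of $L(c)[\![b]\!]$. Over $E$ we therefore have
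$$0=\alpha+[c,b)=\alpha-[c,w).$$
The last class comes from an Azumaya algebra over the valuation ring. By (B3), $\bar E$ splits the class $\alpha-[c,\bar w)\in\Br(L(c))$, which is thus a sum of $k-1$ symbols.

Now extend scalars from $L(c)$ to $L_2=L(\!(c)\!)$. By Hensel's lemma $T^p-T-c$ has a root in $L_2$, so $[c,\bar w)$ vanishes there. It follows that $\alpha$ is split by an extension $E'$ of $L_2$ with $(E')^p\subseteq L_2$ and $[E':L_2]\le p^{k-1}$. By (B3) the residue field of $E'$ splits $\alpha$. It has degree at most $p^{k-1}$ over $L$ and its $p^{\rm th}$ powers lie in $L$, so (B2) completes the proof.
\end{proof}

\section{Cyclic Vectors and Differential Forms}\label{forms}

We write $V_L=V\otimes L$ and $\q(L)=\q\otimes L$. Vectors and linear maps over $L$ are differentiated entrywise with respect to bases defined over $\K$. Congruence of $1$-forms modulo exact forms is denoted by $\equiv$. A form has \emph{length at most $k$} if it is congruent to a sum of $k$ forms $a\,\dd b$.

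Let $y$ be an endomorphism of $V_L$ with cyclic vector $v$, and let $g$ be the invertible matrix with columns $v,yv,\dots,y^{n-1}v$. We define
$$\kappa(y,v):=\tr(y\,\dd g\,g^{-1})\in\Omega^1_L.$$
A matrix is called \emph{Hessenberg} if its entries below the subdiagonal vanish. Given a decomposition $V=V''\oplus V'$, the \emph{compression} of $y$ to $V'$ is its restriction to $V'_L$ followed by the projection onto $V'_L$.

\begin{lem}\label{rules}
The form $\kappa$ has the following properties.
\begin{enumerate}
\item For invertible $h$ we have $\kappa(hyh^{-1},hv)=\kappa(y,v)+\tr(y\,h^{-1}\dd h)$.
\smallskip
\item If $y$ is Hessenberg with subdiagonal entries in $\K^\times$, and $e_1$ is the first basis vector, then $\kappa(y,e_1)\equiv0$.
\smallskip
\item Let $V=\K e\oplus V'$ with $e$ cyclic for $y$. Let $y'$ be the compression of $y$ to $V'$ and let $w$ be the component of $ye$ in $V'_L$. Then $w$ is cyclic for $y'$ and $\kappa(y,e)\equiv\kappa(y',w)$.
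\end{enumerate}
\end{lem}

\begin{proof}
For part 1, note that $g$ is replaced by $hg$. In part 2 the matrix $g$ is upper triangular with diagonal entries in $\K^\times$. Hence $\dd g\,g^{-1}$ is strictly upper triangular and
$$\kappa(y,e_1)=\sum_i y_{i+1,i}\;g_{i+1,i+1}^{-1}\;\dd g_{i,i+1},$$
which is exact. In part 3 the space $Le+L[y']w$ is stable under $y$, so $w$ is cyclic. Let $h$ be the matrix with columns $e,w,y'w,\dots,(y')^{n-2}w$. Then $h^{-1}yh$ is Hessenberg with all subdiagonal entries equal to $1$. Parts 1 and 2 give $\kappa(y,e)\equiv\tr(y\,\dd h\,h^{-1})=\kappa(y',w)$.
\end{proof}

Any two cyclic vectors of $y$ differ by an invertible operator $t(y)$ with $t\in L[T]$. By part 1 of the lemma,
\begin{equation}\label{change}
\kappa(y,t(y)v)=\kappa(y,v)+\tau(y,t),
\end{equation}
where $\tau(y,t):=\tr\big(y\,t(y)^{-1}\,\dd(t(y))\big)$. Suppose that $y$ has distinct eigenvalues $\mu_1,\dots,\mu_n$. They generate a Galois extension $L'$ of $L$, and $\Omega^1_{L'}=L'\otimes_L\Omega^1_L$. When we diagonalise $y$ over $L'$, the two terms containing the differential of the change of basis cancel. This leaves
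\begin{equation}\label{tau}
\tau(y,t)=\sum_{i=1}^n\mu_i\,\dd\log t(\mu_i).
\end{equation}

The next lemma combines the ideas behind the corestriction formula for symbols \cite{MM} and the cyclicity of dihedral algebras \cite{RS}.

\begin{lem}\label{torus}
If $y\in\q(L)$ has distinct eigenvalues, then $\tau(y,t)$ has length at most $l=\rank\q$.
\end{lem}

\begin{proof}
If $\q=\gl(V)$ we put $\phi_i=t(\mu_i)$. Otherwise we number the eigenvalues so that the non-zero ones are $\pm\mu_1,\dots,\pm\mu_l$, and put $\phi_i=t(\mu_i)/t(-\mu_i)$. In either case (\ref{tau}) reads
$$\tau(y,t)=\sum_{i=1}^l\mu_i\,\dd\log\phi_i.$$
The Galois group $\Gamma$ of $L'/L$ preserves the set $\{\phi_1^{\pm1},\dots,\phi_l^{\pm1}\}$, so it preserves the field $P=\K(\phi_1,\dots,\phi_l)$. Since $P$ is finite and separable over $P^\Gamma$, the $P$-vector space $\Omega^1_P$ is spanned by the differentials of elements of $P^\Gamma$. It has dimension at most $l$, so it is spanned by $\dd b_1,\dots,\dd b_l$ for suitable $b_i\in P^\Gamma\subseteq L$. Thus $\tau(y,t)$ is an $L'$-linear combination of the $\dd b_i$. All of these forms lie in $\Omega^1_L$, so it is an $L$-linear combination of them.
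\end{proof}

Call $y\in\q(L)$ \emph{generic} if its coordinates in a basis of $\q$ are algebraically independent over $\K$. Each $\q$ contains elements with distinct eigenvalues, so a generic element has distinct eigenvalues.

\begin{prop}\label{count}
Let $y\in\q(L)$ be generic. Let $e\in V$ be non-zero, and anisotropic if $\q$ is orthogonal. Then $e$ is cyclic for $y$ and $\kappa(y,e)$ has length at most $d(\q)$.
\end{prop}

\begin{proof}
The orbit of $e$ under $Q\times\K^\times$ is dense in $V$. Hence $e$ is cyclic for some element of $\q$, and so for $y$. For the bound we use induction on $n$. When $n\le1$ the form is zero. Recall that $d(\q)$ is the number of positive roots.

Suppose that $\q$ is general linear or orthogonal. Write $V=\K e\oplus V'$, with $V'=e^\perp$ in the orthogonal case, and let $\q'$ be $\gl(V')$ or $\so(V')$ accordingly. The compression $y'$ is a generic element of $\q'(L)$. Choose $e'\in V'$ as in the statement. Lemma~\ref{rules}(3) and (\ref{change}) give
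$$\kappa(y,e)\equiv\kappa(y',e')+\tau(y',t)$$
for some $t$. By induction and Lemma~\ref{torus} this has length at most $d(\q')+\rank\q'$. That number equals $d(\q)$, because $d(\gl_n)=\binom n2$, $d(\so_{2m})=m(m-1)$ and $d(\so_{2m+1})=m^2$.

Now let $\q=\spl(V)$ and $n=2m$. Choose $f\in V$ with $(e,f)=1$ and let $V'$ be the orthogonal complement of $\K e\oplus\K f$. Write
$$ye=a'e+af+\xi,\qquad \xi\in V'_L,$$
and let $y''$ be the compression of $y$ to $V'$. Then $a$, the coordinates of $\xi$ and the coordinates of $y''\in\spl(V')\otimes L$ are algebraically independent. For $u\in V'_L$ the coefficient of $f$ in $yu$ is $(e,yu)=-(\xi,u)$.

Let $y_1$ be the compression of $y$ to $\K f\oplus V'$ along $e$. Let $h$ be the automorphism of $Lf\oplus V'_L$ which is the identity on $V'_L$ and sends $f$ to $f+\xi/a$. By parts 3 and 1 of Lemma~\ref{rules},
$$\kappa(y,e)\equiv\kappa(y_1,ahf)=\kappa(h^{-1}y_1h,f)+\tr(y_1)\frac{\dd a}{a}+\tr(y_1\,\dd h\,h^{-1}).$$
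The map $\dd h\,h^{-1}$ annihilates $V'$ and sends $f$ to $\dd(\xi/a)$. If $\xi_i,\xi_i'$ are the coordinates of $\xi$ in a symplectic basis, then
$$\tr(y_1\,\dd h\,h^{-1})=-(\xi,\dd(\xi/a))=-a^{-1}(\xi,\dd\xi)=-\sum_{i=1}^{m-1}a^{-1}\xi_i^2\,\dd(\xi_i'/\xi_i).$$
So the last two terms in the expression for $\kappa(y,e)$ have total length at most $m$.

The compression of $h^{-1}y_1h$ to $V'$ is the map
$$y':u\longmapsto y''u+a^{-1}(\xi,u)\,\xi,$$
which is a generic element of $\spl(V')\otimes L$. Just as in the first case, Lemma~\ref{rules}(3), formula (\ref{change}), Lemma~\ref{torus} and induction show that $\kappa(h^{-1}y_1h,f)$ has length at most $(m-1)^2+(m-1)$. Adding $m$ gives $m^2=d(\q)$.
\end{proof}

\section{The Brauer Class of a Classical Lie Algebra}\label{brauer}

Put $U=U(\q)$, $F=F(\q)$ and $d=d(\q)$. We choose a basis $e_1,\dots,e_n$ of $V$. When $V$ carries a form we require that $(e_i,e_j)=0$ unless $i+j=n+1$, and that $(e_i,e_{n+1-i})=1$ for $i\le (n+1)/2$. Then $Q$ is defined over $\Fp$, and the strictly upper triangular matrices in $\q$ form a subalgebra $\n$ of dimension $d$. The trace form is non-degenerate on $\q$ and identifies $\q$ with $\q^\ast$.

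We use two standard facts, for which we refer to \cite{MR} and \cite[\S3]{BG}. In the orthogonal case they are applied to the spin group, which has the same Lie algebra and the same invariants.
\begin{enumerate}
\item[(C1)] $Z(\q)$ is generated by the $p$-centre and $U^Q$.
\smallskip
\item[(C2)] Over an algebraically closed field, the reduced enveloping algebra at a regular semisimple $p$-character is a product of matrix algebras of size $p^d$, and its centre is the image of the centre of the enveloping algebra.
\end{enumerate}

Let $y\in\q(L)$ have distinct eigenvalues and let $\zeta:U^Q\to L$ be a $\K$-algebra homomorphism. Define
\begin{align*}
U_y&:=(U\otimes L)\big/\big(w^p-w^{[p]}-\tr(yw) : w\in\q(\Fp)\big),\\
A(y,\zeta)&:=U_y\big/\big(z-\zeta(z): z\in U^Q\big).
\end{align*}
Over an algebraic closure of $L$, the algebra $U_y$ becomes a reduced enveloping algebra. Its $p$-character is given by the matrix of $p^{\rm th}$ roots of the entries of $y$, which is regular semisimple. By (C1) and (C2), $A(y,\zeta)$ is either zero, or a direct factor of $U_y$ which is central simple of degree $p^d$.

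Define $Y\in\q(F)$ by $\tr(Yw)=w^p-w^{[p]}$ for $w\in\q(\Fp)$. This element is generic. If $\zeta_0:U^Q\to F$ is the inclusion, then (C1) gives
\begin{equation}\label{taut}
A(Y,\zeta_0)=U\otimes_{Z(\q)}F=D(\q).
\end{equation}

\begin{lem}\label{twist}
Suppose that $A(y,\zeta)\neq0$ and let $g\in Q(L)$. Then $A(gyg^{-1},\zeta)\ne0$ and
$$[A(y,\zeta)]-[A(gyg^{-1},\zeta)]=\beta\big(\tr(y\,g^{-1}\dd g)\big).$$
\end{lem}

\begin{proof}
Let $\Diff(Q)$ be the ring of crystalline differential operators on $Q$, which is generated by functions and vector fields. It is an Azumaya algebra over the Frobenius twist of $T^\ast Q$ \cite[\S2.2]{BMR}. We identify the twist with $T^\ast Q$ by means of the $\Fp$-structure. For a function $f$ and a vector field $\partial$ defined over $\Fp$, the central elements $f^p$ and $\partial^p-\partial^{[p]}$ then correspond to $f$ and to the principal symbol of $\partial$.

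Trivialise $T^\ast Q=Q\times\q$ by left translation, and let $\cA$ be the fibre of $\Diff(Q)$ at the $L$-point $(g,y)$. It is central simple of degree $p^{\dim Q}$. Choose \'etale coordinates $t_i$ over $\Fp$ near $g$, and let $b_i,a_i\in L$ be the values at $(g,y)$ of $t_i$ and of the symbol of $\partial/\partial t_i$. Then $\cA=\bigotimes_i\langle a_i,b_i\rangle$. The form $\sum a_i\,\dd b_i$ is the pull-back of the canonical $1$-form on $T^\ast Q$, so
\begin{equation}\label{canon}
[\cA]=\beta\big(\tr(y\,g^{-1}\dd g)\big).
\end{equation}

Left invariant vector fields give a homomorphism $u\mapsto u^\ell$ from $U$ to $\Diff(Q)$. Right invariant vector fields give an anti-homomorphism $u\mapsto u^r$, and the two images commute. We claim that $z^\ell=z^r$ for $z\in U^Q$. Let $I$ be the right ideal generated by the functions vanishing at the identity. We have $w^r-w^\ell\in I$ for $w\in\q$. As the two images commute, induction on the degree gives $u^r-u^\ell\in I$ for all $u\in U$. The operator $z^r-z^\ell$ is invariant under right translations and vanishes at the identity, so it is zero, as claimed.

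The symbols of $w^\ell$ and $w^r$ take the values $\tr(yw)$ and $\tr(gyg^{-1}w)$ at $(g,y)$. We thus obtain homomorphisms from $U_y$ and from $(U_{gyg^{-1}})^{\rm op}$ to $\cA$, with commuting images, which agree on $U^Q$. Since $\Diff(Q)=U^\ell\otimes\K[Q]$, the algebra $\cA$ is a free left $U_y$-module of rank $p^{\dim Q}$.

Let $\iota\in U_y$ be the central idempotent belonging to the factor $A(y,\zeta)$. Then $\dim\iota\cA=p^{2d+\dim Q}$. It follows that $\iota\cA\iota$ is central simple of degree $p^{2d}$, and it is Brauer equivalent to $\cA$. The idempotent $\iota$ commutes with both images, and $z^r\iota=z^\ell\iota=\zeta(z)\iota$ for $z\in U^Q$. Hence there is a unital homomorphism
$$A(y,\zeta)\otimes_L A(gyg^{-1},\zeta)^{\rm op}\longrightarrow\iota\cA\iota.$$
The source is therefore non-zero, and so it is central simple of degree $p^{2d}$. The map must be an isomorphism, and (\ref{canon}) gives the result.
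\end{proof}

\begin{lem}\label{split}
If $y$ is Hessenberg with subdiagonal entries in $\Fp$ and $A(y,\zeta)\ne0$, then $A(y,\zeta)$ is split.
\end{lem}

\begin{proof}
For $w\in\n$ the value $\psi(w)=\tr(yw)$ is a fixed $\Fp$-linear combination of the superdiagonal entries of $w$. So $\psi$ vanishes on commutators and on $p^{\rm th}$ powers of elements of $\n$. Let $B$ be the subalgebra of $U_y$ generated by $\n$. The substitution $w\mapsto w-\psi(w)$ identifies the restricted enveloping algebra of $\n\otimes L$ with $B$. Hence $B$ is local of dimension $p^d$, with residue field $L$.

The algebra $U_y$ is a free right $B$-module, so its direct summand $A(y,\zeta)$ is free of rank $p^d$. Then $A(y,\zeta)\otimes_BL$ is a module of dimension $p^d$ over a central simple algebra of degree $p^d$. That algebra is therefore split.
\end{proof}

\begin{lem}\label{normal}
There are a finite extension $L$ of $F$ of degree prime to $p$ and an element $g\in Q(L)$ such that $g^{-1}Yg$ is block diagonal, each block being Hessenberg with subdiagonal entries $\pm1$.
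\end{lem}

\begin{proof}
For $\gl(V)$ we take $L=F$ and conjugate $Y$ to its companion matrix. Otherwise put $m=\lfloor n/2\rfloor$. Over a separable closure of $F$ choose one eigenvalue from each non-zero pair $\pm\mu$, and let $V_+$ be the sum of the corresponding eigenspaces. There are $2^m$ choices. In the even orthogonal case we admit only the $2^{m-1}$ choices for which $V_+$ is $Q$-conjugate to the span of $e_1,\dots,e_m$. The absolute Galois group permutes the admissible choices. As $p$ is odd, some orbit has size prime to $p$. So we may take $V_+$ to be defined over an extension $L$ of degree prime to $p$.

We have $V_L=V_+\oplus\ker Y\oplus V_-$, where $V_-$ belongs to the opposite eigenvalues. The spaces $V_+$ and $V_-$ are totally isotropic and dual to each other. Let $v$ be a cyclic vector for $Y$ on $V_+$. For $i\le m$ put $ge_i=Y^{i-1}v$, and let the vectors $ge_{n+1-i}$ form the dual basis of $V_-$. If $n$ is odd, Witt's cancellation theorem provides a vector of length $1$ in $\ker Y$. We take it as $ge_{m+1}$, choosing its sign so that $\det g=1$. In the even orthogonal case $\det g=1$ by the choice of $V_+$. Thus $g\in Q(L)$.

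The first block of $g^{-1}Yg$ is a companion matrix. The last block is the negative of its transpose about the antidiagonal, so it is Hessenberg with subdiagonal entries $-1$. For odd $n$ there is also a zero block of size one.
\end{proof}

\begin{prop}\label{class}
For every cyclic vector $e\in V_F$ of $Y$ we have
$$[D(\q)]=-\beta\big(\kappa(Y,e)\big).$$
\end{prop}

\begin{proof}
Choose $L$ and $g$ as in Lemma~\ref{normal}. Both classes have order a power of $p$, so it is enough to compare them over $L$. Put $s=g^{-1}Yg$. By (\ref{taut}) and Lemmas~\ref{twist} and \ref{split},
\begin{equation}\label{first}
[D(\q)\otimes_FL]=-\beta\big(\tr(s\,g^{-1}\dd g)\big).
\end{equation}

Let $s'$ be obtained from $s$ by replacing each zero on the subdiagonal by $1$. It is block lower triangular, with the same diagonal blocks as $s$. These blocks have disjoint spectra, so $s'=hsh^{-1}$ for a block lower unitriangular matrix $h$. We have $\tr(s\,h^{-1}\dd h)=0$. Putting $v=h^{-1}e_1$, Lemma~\ref{rules} gives
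$$\kappa(s,v)=\kappa(s',e_1)\equiv0,\qquad\text{and so}\qquad \tr(s\,g^{-1}\dd g)\equiv\kappa(Y,gv).$$
By (\ref{change}) we have $\kappa(Y,gv)=\kappa(Y,e)+\tau(Y,t)$ for some $t\in L[T]$. In view of (\ref{first}) it remains to show that $\beta(\tau(Y,t))=0$.

Put $\phi=t(Y)$ if $\q=\gl(V)$, and $\phi=t(Y)t(-Y)^{-1}$ otherwise. In the second case the adjoint of $\phi$ is $\phi^{-1}$ and $\det\phi=1$. So in both cases $\phi$ is an element of $Q(L)$ commuting with $Y$, and Lemma~\ref{twist} gives $\beta(\tr(Y\phi^{-1}\dd\phi))=0$. By (\ref{tau}) the form $\tr(Y\phi^{-1}\dd\phi)$ equals $\tau(Y,t)$ in the first case and $2\tau(Y,t)$ in the second. The image of $\beta$ is annihilated by the odd prime $p$, so we are done.
\end{proof}

\section{Degeneration to a Stabiliser}\label{degen}

In this section $\lf$ is an arbitrary Lie algebra over $\K$.

\begin{lem}\label{order}
Let $\cU$ be a $\K[\eps]$-subalgebra of $U(\lf)\otimes\K(\eps)$ which is free over $\K[\eps]$ and spans the whole algebra over $\K(\eps)$. Suppose that $\cU/\eps\cU$ is a domain. Then $\cU/\eps\cU$ has a division ring of fractions $\Delta$, and $\deg\Delta\le M(\lf)$. If equality holds and $D(\lf)$ is decomposable, then so is $\Delta$.
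\end{lem}

\begin{proof}
The algebra $\cD=D(\lf)\otimes_{F(\lf)}F(\lf)(\eps)$ is a division algebra of degree $M(\lf)$, and it is decomposable if $D(\lf)$ is. Its elements have the form $uc^{-1}$ with $u,c\in\cU$ and $c$ central. Since $\cU$ is free and $\cU/\eps\cU$ is a domain, the $\eps$-adic order $\nu$ is a valuation on $\cU$. It extends to $\cD$ by $\nu(uc^{-1})=\nu(u)-\nu(c)$. Every element of the valuation ring can be written as $uc^{-1}$ with $\nu(c)=0$. So the residue division ring is the ring of fractions of $\cU/\eps\cU$, and Lemma~\ref{special} applies.
\end{proof}

The inequality below is an analogue for enveloping algebras of Vinberg's inequality $\ind\lf_\chi\ge\ind\lf$; see \cite{Pan}.

\begin{prop}\label{stab}
Let $\chi\in\lf^\ast$ and let $2k$ be the codimension of $\lf_\chi$. Then
$$p^kM(\lf_\chi)\le M(\lf).$$
If equality holds and $D(\lf)$ is decomposable, then $D(\lf_\chi)$ is decomposable.
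\end{prop}

\begin{proof}
Put $\h=\lf_\chi$ and choose a vector space complement $\m$, which we identify with the $\h$-module $\lf/\h$. The form $\omega(w,w')=\chi([w,w'])$ on $\m$ is symplectic and $\h$-invariant. In $U(\lf)\otimes\K(\eps)$ define
$$j(h)=h-\eps^{-2}\chi(h),\qquad j(w)=\eps\big(w-\eps^{-2}\chi(w)\big)$$
for $h\in\h$ and $w\in\m$. We denote the components of an element of $\lf$ by the subscripts $\h$ and $\m$. Since $\chi([\h,\lf])=0$, we find that
\begin{align*}
[j(h),j(h')]&=j([h,h']),\\
[j(h),j(w)]&=j([h,w]_\m)+\eps\,j([h,w]_\h),\\
[j(w),j(w')]&=\omega(w,w')+\eps\,j([w,w']_\m)+\eps^2j([w,w']_\h).
\end{align*}
Take bases of $\h$ and $\m$. The ordered monomials in their images under $j$ form a basis of $U(\lf)\otimes\K(\eps)$. By the above relations, the $\K[\eps]$-span $\cU$ of these monomials is a subalgebra.

In $\cU/\eps\cU$ the elements $j(w)$ generate a Weyl algebra $A_k$. Because $p$ is odd, the span of the symmetrised products $j(w)j(w')+j(w')j(w)$ is a Lie algebra, and its action on $j(\m)$ identifies it with $\spl(\m)$. We get the usual homomorphism of Lie algebras $\rho:\h\to A_k$ with $[\rho(h),j(w)]=j([h,w]_\m)$. The elements $j(h)-\rho(h)$ commute with $A_k$ and satisfy the relations of $\h$. They define a homomorphism
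$$U(\h)\otimes A_k\longrightarrow\cU/\eps\cU.$$
Filtering both sides by the degree in $\h$ and comparing monomial bases, we see that it is an isomorphism.

So $\cU/\eps\cU$ is a domain. Its ring of fractions is
$$\Delta=\big(D(\h)\otimes_{F(\h)}L\big)\otimes_L\langle a_1,b_1\rangle\otimes_L\cdots\otimes_L\langle a_k,b_k\rangle,$$
where $L=F(\h)(a_1,b_1,\dots,a_k,b_k)$ and the $a_i,b_i$ are indeterminates. This has degree $p^kM(\h)$, and Lemma~\ref{order} gives the inequality.

Suppose that equality holds and that $D(\lf)$ is decomposable of degree $p^N$. By the same lemma $[\Delta]$ is a sum of $N$ symbols. Applying Lemma~\ref{cancel} $k$ times, we conclude that $[D(\h)]$ is a sum of $N-k$ symbols. As $D(\h)$ has degree $p^{N-k}$, it is decomposable.
\end{proof}

Choosing $\chi$ with $\dim\lf_\chi=\ind\lf$ we obtain, for every Lie algebra $\lf$,
\begin{equation}\label{lower}
p^{d(\lf)}\le M(\lf).
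\end{equation}
For restricted Lie algebras this bound is due to Mil'ner and to Premet and Skryabin; see \cite[5.4]{PS}.

\section{Proof of the Main Theorems}\label{proofs}

\subsection{Stabilisers and Contractions}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $2k$ be the codimension of $\lf_\chi$. If $\ind\lf_\chi=\ind\lf$, then $d(\lf)=k+d(\lf_\chi)$. By (\ref{lower}) and Proposition~\ref{stab},
$$p^{d(\lf)}\le p^kM(\lf_\chi)\le M(\lf)=p^{d(\lf)}.$$
Hence $M(\lf_\chi)=p^{d(\lf_\chi)}$, and the proposition shows that $D(\lf_\chi)$ is decomposable.

For a contraction $\lf_0=\cL/\eps\cL$ we apply Lemma~\ref{order} to the enveloping algebra of $\cL$ over $\K[\eps]$. Together with (\ref{lower}) it gives
$$p^{d(\lf_0)}\le M(\lf_0)\le M(\lf)=p^{d(\lf)}.$$
If $\ind\lf_0=\ind\lf$ we have equality throughout, and $D(\lf_0)$ is decomposable by the same lemma.
\end{proof}

The last chain of inequalities shows that in part 2 it is enough to check that $\ind\lf_0\le\ind\lf$.

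\subsection{Centralisers}

\begin{proof}[Proof of Theorem~\ref{main1}]
The algebra $D(\q)$ has degree $p^{d(\q)}$ by (\ref{taut}). By Propositions~\ref{count} and \ref{class} its class is a sum of $d(\q)$ symbols. So $\q$ is of Weyl type by Lemma~\ref{equiv}.

The centraliser $\q_x$ is the stabiliser of the linear form $\tr(x\,\cdot\,)$. Yakimova \cite{Yak} proved, in every characteristic other than $2$, that the centraliser of a nilpotent element of a general linear, orthogonal or symplectic Lie algebra has index equal to the rank. In general let $x=x_s+x_n$ be the Jordan decomposition. Then $\q_{x_s}$ is a direct sum of Lie algebras of these three kinds, of total rank equal to $\rank\q$, and $\q_x$ is the centraliser of $x_n$ in it. Thus $\ind\q_x=\rank\q=\ind\q$ for all $x$. By Theorem~\ref{main2}, $\q_x$ is of Weyl type.

Parts 1 and 2 now follow from Lemma~\ref{equiv}. For part 3, let $u_i,v_i$ be generating Weyl pairs. The ordered monomials in them with all exponents less than $p$ form a basis of $D(\q_x)$ over $F(\q_x)$. Choose $c$ so that the $u_i,v_i$ lie in $U(\q_x)[c^{-1}]$, and so that $\q_x$ lies in the $Z(\q_x)[c^{-1}]$-span of this basis. The elements $u_i^p,v_i^p$ then belong to $Z(\q_x)[c^{-1}]$ and define the required homomorphism from $Z(A_d)$. The span is a subalgebra of $U(\q_x)[c^{-1}]$ containing $\q_x$, so it is the whole algebra.
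\end{proof}

\subsection{Simple Lie Algebras and Truncated Currents}

One more lemma is needed.

\begin{lem}\label{subquot}
Let $\lf$ be of Weyl type and let $\chi\in\lf^\ast$ satisfy $\dim\lf_\chi=\ind\lf$. Let $\lf'$ be an ideal of codimension one which does not contain $\lf_\chi$. Then $\lf'$ is of Weyl type. If moreover $z\in\lf'$ is a non-zero central element with $\chi(z)=0$, then $\lf''=\lf'/\K z$ is of Weyl type.
\end{lem}

\begin{proof}
First let $\h$ be any Lie algebra such that $\h\oplus\K$ is of Weyl type. The division algebra $D(\h\oplus\K)\cong D(\h)\otimes_{F(\h)}F(\h)(\eps)$ has an $\eps$-adic valuation with residue ring $D(\h)$, which has the same degree. So $\h$ is of Weyl type by Lemma~\ref{special}.

Since $\lf=\lf'+\lf_\chi$, the form $\chi([\cdot,\cdot])$ has rank $2d(\lf)$ on $\lf'$, and also on $\lf''$. Choose $w\in\lf$ outside $\lf'$. The $\K[\eps]$-span of $\lf'$ and $\eps w$ exhibits $\lf'\oplus\K$ as a contraction of $\lf$, of index at most $\ind\lf$. So $\lf'$ is of Weyl type and $d(\lf')=d(\lf)$. Similarly, the $\K[\eps]$-span of $\lf'$ and $\eps^{-1}z$ exhibits $\lf''\oplus\K$ as a contraction of $\lf'$, of index at most $\ind\lf'$.
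\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Types $B$, $C$ and $D$ are covered by Theorem~\ref{main1}. In type $A$ take $\lf=\gl_n$ and $\chi=\tr(y\,\cdot\,)$, where $y$ is diagonal and traceless with distinct entries. Lemma~\ref{subquot} shows that $\mathfrak{sl}_n$ is of Weyl type, and that $\mathfrak{psl}_n$ is too when $p$ divides $n$.

For part 2 we use the deformation of the Poisson algebra to a matrix algebra, as in \cite{Skr}. Let $\mathcal B$ be the $\K[\eps]$-algebra generated by $s_1,t_1,\dots,s_m,t_m$ subject to
$$[s_i,t_j]=\eps\delta_{ij},\qquad [s_i,s_j]=[t_i,t_j]=0,\qquad s_i^p=t_i^p=0.$$
It is free of rank $p^{2m}$ and becomes a matrix algebra over $\K(\eps)$. The module $\eps^{-1}\mathcal B$ is closed under commutators. It exhibits the truncated polynomial ring $\cP=\mathcal B/\eps\mathcal B$, with its standard Poisson bracket, as a contraction of $\gl_{p^m}$.

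Let $\lambda\in\cP^\ast$ be the coefficient of $\prod_i s_i^{p-1}t_i^{p-1}$. It vanishes on brackets, and $(f,g)\mapsto\lambda(fg)$ is a non-degenerate invariant form. Choose $c_1,\dots,c_m\in\K$ linearly independent over $\Fp$, and put
$$f=\sum_i c_i(1+s_i)t_i,\qquad \chi=\lambda(f\,\cdot\,).$$
The stabiliser of $\chi$ is the centraliser of $f$. The products $\prod_i(1+s_i)^{a_i}t_i^{b_i}$ with $0\le a_i,b_i<p$ form a basis of eigenvectors for $\{f,\cdot\}$, with eigenvalues $\sum c_i(b_i-a_i)$. So the stabiliser has dimension $p^m=\ind\gl_{p^m}$. Therefore $\cP$ is of Weyl type and has index $p^m$.

The stabiliser contains $\prod_i(1+s_i)^{p-1}t_i^{p-1}$, on which $\lambda$ does not vanish. Also $\chi(1)=0$, since $p>2$. By Lemma~\ref{subquot}, the algebra $H(2m;\underline1)^{(2)}=(\ker\lambda)/\K1$ is of Weyl type.

For part 3, observe that $D(\lf^{\oplus m})$ is a tensor product of $m$ scalar extensions of $D(\lf)$, so $\lf^{\oplus m}$ is of Weyl type. If $c_1,\dots,c_m\in\K$ are distinct, then
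$$\cL=\lf\otimes\K[\eps,t]\big/\big((t-c_1\eps)\cdots(t-c_m\eps)\big)$$
exhibits $\lf\otimes\K[t]/(t^m)$ as a contraction of $\lf^{\oplus m}$. Take $\chi\in\lf^\ast$ with $\dim\lf_\chi=\ind\lf$, and apply it to the coefficient of $t^{m-1}$. The resulting linear form has stabiliser $\lf_\chi\otimes\K[t]/(t^m)$, of dimension $m\ind\lf=\ind\lf^{\oplus m}$. Theorem~\ref{main2} completes the proof.
\end{proof}

\end{document}
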